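# Generic singular continuous spectrum for Delone Hamiltonians, without scattering theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lenz and Stollmann proved that a generic Delone Hamiltonian has purely singular continuous spectrum on an open set of energies where two periodic Delone Hamiltonians disagree. We give a short proof of the full theorem from textbook facts. It uses no trace-class estimates or wave operators, and it quotes neither the Wonderland theorem nor the absolute continuity of periodic operators. We prove a stronger statement: for *every* fixed Delone set $\gamma$, a generic $H_\omega$ has no eigenvalues and satisfies $\sigma_{ac}(H_\omega)\subset\sigma_{ess}(H_\gamma)\subset\sigma(H_\omega)$.

## 1. Introduction

Fix $d\ge1$, numbers $0<2r\le R$, and a bounded, measurable, compactly supported function $v:\mathbb R^d\to\mathbb R$. Call a subset of $\mathbb R^d$ *separated* if distinct points of it are at least $2r$ apart. Let $X=\mathbb D_{r,R}$ be the space of separated sets that meet every closed ball of radius $R$, with its natural topology (recalled in §2). A set in $X$ is *crystallographic* if its periods form a lattice. For $\omega\in X$, the operator
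$$H_\omega=-\Delta+\sum_{x\in\omega}v(\cdot-x)$$
has a bounded potential. It is therefore self-adjoint in $L^2(\mathbb R^d)$, with domain $H^2$ and core $C_c^\infty$.

**Theorem A** (Lenz–Stollmann [LS, Theorem 3.2]). *Let $\gamma,\tilde\gamma\in X$ be crystallographic with $\sigma(H_\gamma)\ne\sigma(H_{\tilde\gamma})$. Then*
$$U=\big(\sigma(H_\gamma)^\circ\setminus\sigma(H_{\tilde\gamma})\big)\cup\big(\sigma(H_{\tilde\gamma})^\circ\setminus\sigma(H_\gamma)\big)$$
*is nonempty. For all $\omega$ in a dense $G_\delta$ subset of $X$, the spectrum of $H_\omega$ contains $U$ and is purely singular continuous in $U$.*

### Earlier work

The only proof of Theorem A that I know is the original one. Besides two geometric extension lemmas, it rests on three ingredients:

1. A version of Simon's Wonderland theorem [S], which [LS] derive from compactness arguments in spaces of measures.
2. Scattering theory. If $\rho$ and $\gamma$ differ in finitely many points, then $e^{-H_\rho}-e^{-H_\gamma}$ is trace class. By the invariance principle the wave operators exist and are complete, so the absolutely continuous spectra agree.
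3. The absolute continuity of periodic Schrödinger operators, due to Thomas [T].

The last two are quoted in [LS] without proof.

Later, Müller and Rojas-Molina [MR] obtained a related theorem for Delone–Bernoulli operators by combining ingredient 1 with multiscale analysis. Aloisio, Carvalho and de Oliveira [ACO] reproved a form of the Wonderland theorem for bounded operators using fractal dimensions.

### What is new

We deduce Theorem A from a statement about a single comparison set, which need not be crystallographic.

**Theorem B.** *For every $\gamma\in X$ there is a dense $G_\delta$ set $\Omega_\gamma\subset X$ such that, for all $\omega\in\Omega_\gamma$, the operator $H_\omega$ has no eigenvalues and*
$$\sigma_{ac}(H_\omega)\subset\sigma_{ess}(H_\gamma)\subset\sigma(H_\omega).$$

The proof changes the three ingredients as follows.

1. The Wonderland theorem and its supporting propositions are replaced by three explicit families of open sets. All three are open for the same reason (Lemma 1).
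2. Scattering theory is removed. There is no need to know the absolutely continuous spectrum of a finite modification of $\gamma$. It suffices that its spectrum contains $\sigma_{ess}(H_\gamma)$ and is countable elsewhere, and this is Weyl's theorem.
3. For periodic operators we need only that the band functions have null level sets. This is proved in full (Lemma 3).

The Baire strategy is Simon's. The two dense families of Delone sets and their greedy construction come from [LS], and the complex quasimomentum in Lemma 3 is Thomas's idea. The semicontinuity in Lemma 1 is the classical portmanteau inequality. Category arguments for sets of measures go back at least to Dubins and Freedman [DF].

## 2. Background

Besides the spectral theorem and the theorems of Baire and Rellich, we use four textbook facts.

**(F1) Strong convergence** [RS1, Theorems VIII.20 and VIII.25]. Let $A_n,A$ be self-adjoint, with $A_nu\to Au$ for all $u$ in a common core. Then $A_n\to A$ in the strong resolvent sense. Such convergence implies $f(A_n)\to f(A)$ strongly for all bounded continuous $f$.

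**(F2) Weyl's theorem** [RS4, §XIII.4]. If $A$ is self-adjoint, $W$ is bounded and symmetric, and $W(A+i)^{-1}$ is compact, then $\sigma_{ess}(A+W)=\sigma_{ess}(A)$. Recall that points of $\sigma\setminus\sigma_{ess}$ are isolated in $\sigma$, so there are only countably many.

**(F3) The analytic Fredholm theorem** [RS1, Theorem VI.14]. If $K(z)$ is an entire family of compact operators and $1+K(z)$ is invertible for one $z$, then it is invertible outside a discrete set.

**(F4) The Bloch decomposition** [RS4, §XIII.16], [K]. Let $V$ be real, bounded and periodic under a lattice $\Lambda$. Let $Q$ be a closed fundamental parallelepiped of $\Lambda^*=\{m: m\cdot\Lambda\subset2\pi\mathbb Z\}$. Then $H=-\Delta+V$ is the direct integral over $k\in Q$ of the operators
$$H(k)=(-i\nabla+k)^2+V\quad\text{in }L^2(\mathbb R^d/\Lambda),\ \text{with domain }H^2(\mathbb R^d/\Lambda).$$
These have compact resolvent, and their eigenvalues $\lambda_1(k)\le\lambda_2(k)\le\cdots$ are continuous on $\mathbb R^d$. One has $\sigma(H)=\bigcup_j\lambda_j(Q)$. A number $E$ is an eigenvalue of $H$ only if $\bigcup_j\lambda_j^{-1}(E)$ has positive measure.

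**The topology.** Let $B(L)$ be the closed ball of radius $L$ about $0$. The natural topology is given by the Hausdorff distance between the compact sets $\omega\cup\{\infty\}$ in the sphere $\mathbb R^d\cup\{\infty\}$. The spherical and Euclidean metrics are equivalent on bounded sets, and the exterior of a large ball is close to $\infty$. So $\omega_n\to\omega$ means that for all $L,\varepsilon>0$ and all large $n$,
$$\omega_n\cap B(L)\subset\omega+B(\varepsilon),\qquad \omega\cap B(L)\subset\omega_n+B(\varepsilon).\tag{1}$$
Both conditions defining $X$ pass to such limits. The Hausdorff metric on the nonempty compact subsets of the sphere is complete, so $X$ is a complete metric space.

## 3. Three lemmas

Fix an orthonormal basis $(e_j)_{j\ge1}$ of $L^2(\mathbb R^d)$, and define a probability measure on $\mathbb R$ by
$$\mu_\omega(M)=\sum_{j\ge1}2^{-j}\,\|\mathbf 1_M(H_\omega)e_j\|^2 .\tag{2}$$
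Then $\mu_\omega(M)=0$ if and only if $\mathbf 1_M(H_\omega)=0$. Hence the support of $\mu_\omega$ is $\sigma(H_\omega)$, its atoms are the eigenvalues, and the support of its absolutely continuous part is $\sigma_{ac}(H_\omega)$.

**Lemma 1.** *For closed $F\subset\mathbb R$ and $c>0$, the set $\{\omega\in X:\mu_\omega(F)<c\}$ is open.*

*Proof.* Let $\omega_n\to\omega$ and $u\in C_c^\infty$. The map $g(x)=v(\cdot-x)u$ from $\mathbb R^d$ to $L^2$ is continuous, because translation is continuous in $L^2$. It vanishes outside some $B(L)$.

By (1) and separation, for large $n$ each of the finitely many $x\in\omega\cap B(L+1)$ has a unique partner $x_n\in\omega_n$ with $|x_n-x|<r$. These partners are distinct, they include all of $\omega_n\cap B(L)$, and $x_n\to x$. Therefore
$$H_{\omega_n}u-H_\omega u=\sum_{x\in\omega\cap B(L+1)}\big(g(x_n)-g(x)\big)\longrightarrow0.$$
By (F1), $\omega\mapsto\int f\,d\mu_\omega$ is continuous for every bounded continuous $f$. Thus
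$$\mu_\omega(F)=\inf_{m\ge1}\int e^{-m\operatorname{dist}(E,F)}\,d\mu_\omega(E)$$
is an infimum of continuous functions of $\omega$. ∎

Call $\rho\in X$ a *finite modification* of $\gamma$ if the two sets differ in finitely many points.

**Lemma 2.** *The finite modifications of any $\gamma\in X$ are dense in $X$. So are the crystallographic sets.*

*Proof.* Given $\omega\in X$ and $L>0$, it suffices by (1) to find a set of each kind that agrees with $\omega$ on $B(L)$. Call a point a *hole* of a set if its distance from the set exceeds $R$. Since $R\ge2r$, adding a hole to a separated set keeps it separated. No set containing $P=\omega\cap B(L+R)$ has a hole in $B(L)$.

For the first claim, start with the separated set $P\cup(\gamma\setminus B(L+2R))$ and add holes one at a time. They all lie in $B(L+3R)$, so by separation the process stops after finitely many steps.

For the second, start with the separated set $P+\Lambda$, where $\Lambda=(2L+3R)\mathbb Z^d$. While there is a hole $x$, add all of $x+\Lambda$. These points are all holes, and the set stays separated and $\Lambda$-periodic. Each step adds a point to the period cell, so again the process stops. The periods of the result form a discrete group containing $\Lambda$, hence a lattice.

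In both cases the final set lies in $X$ and agrees with $\omega$ on $B(L)$. ∎

**Lemma 3.** *An operator $H$ as in (F4) has no eigenvalues, and its spectrum is a union of intervals of positive length.*

*Proof.* Fix $E\in\mathbb R$, $a\in\Lambda\setminus\{0\}$ and $k\in\mathbb R^d$. For $z\in\mathbb C$ put
$$T(z)=H(k+za)-E:\ H^2(\mathbb R^d/\Lambda)\to L^2(\mathbb R^d/\Lambda),$$
where squares of vectors are taken without complex conjugation. Choose $s\in\mathbb R$ with $(k+sa)\cdot a=\pi$, and let $z_0=s+i\tau$ with $2\pi\tau>\|V-E\|_\infty$.

The operator $(-i\nabla+k+z_0a)^2$ is diagonal in the basis $e^{im\cdot x}$, $m\in\Lambda^*$. Its entries grow like $|m|^2$ and satisfy
$$\big|\operatorname{Im}\,(m+k+z_0a)^2\big|=2\tau\,|m\cdot a+\pi|\ge2\pi\tau .$$
So $T(z_0)$ is invertible, by a Neumann series. The differential operator $T(z)-T(z_0)$ has order at most one. Hence $T(z)T(z_0)^{-1}=1+K(z)$, where $K(z)$ is compact, is polynomial in $z$, and vanishes at $z_0$. By (F3), $T(z)$ is invertible for all but countably many $z$.

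Thus the Borel set $\bigcup_j\lambda_j^{-1}(E)$ meets each line parallel to $a$ in a countable set. By Fubini it is null. As $E$ was arbitrary, $H$ has no eigenvalues and no $\lambda_j$ is constant on $Q$. So each $\lambda_j(Q)$ is an interval of positive length. ∎

## 4. Proofs of the theorems

**Proof of Theorem B.** Put $\Sigma=\sigma_{ess}(H_\gamma)$ and $F_n=\{E:\operatorname{dist}(E,\Sigma)\ge1/n\}$.

If $\rho$ is a finite modification of $\gamma$, then $W=H_\rho-H_\gamma$ is a bounded potential of compact support. By Rellich's theorem $W(H_\gamma+i)^{-1}$ is compact. So (F2) gives
$$\Sigma\subset\sigma(H_\rho),\qquad \sigma(H_\rho)\setminus\Sigma\ \text{ is countable}.\tag{3}$$

Write $|G|$ for Lebesgue measure. For $n\ge1$, and for open intervals $J$ that have rational endpoints and meet $\Sigma$, define
$$\begin{aligned}
\mathcal A_n&=\{\omega:\ \mathbb R\text{ is a finite union of closed sets }F\text{ with }\mu_\omega(F)<1/n\},\\
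\mathcal B_n&=\{\omega:\ \mu_\omega(F_n\setminus G)<1/n\text{ for some open }G\text{ with }|G|<1/n\},\\
\mathcal C_J&=\{\omega:\ \mu_\omega(\mathbb R\setminus J)<1\}=\{\omega:\ \sigma(H_\omega)\cap J\neq\emptyset\}.
\end{aligned}$$
These sets are open by Lemma 1. They are dense by Lemma 2, for the following reasons.

* $\mathcal A_n$ contains every crystallographic $\rho$. By Lemma 3, $\mu_\rho$ has no atoms, so $\mathbb R$ can be cut into $n+1$ closed intervals of mass $1/(n+1)$.
* $\mathcal B_n$ contains every finite modification $\rho$ of $\gamma$. Cover the countable set $\sigma(H_\rho)\setminus\Sigma$ by an open $G$ with $|G|<1/n$. Then $\mu_\rho(F_n\setminus G)=0$.
* $\mathcal C_J$ contains every finite modification of $\gamma$, by (3).

By Baire's theorem, the intersection $\Omega_\gamma$ of all these sets is a dense $G_\delta$. Let $\omega\in\Omega_\gamma$.

Since $\omega$ lies in every $\mathcal A_n$, the measure $\mu_\omega$ has no atoms, so $H_\omega$ has no eigenvalues. Since $\omega$ lies in every $\mathcal C_J$, the closed set $\sigma(H_\omega)$ contains $\Sigma$. Finally, let $h$ be the density of the absolutely continuous part of $\mu_\omega$. With $G$ as in the definition of $\mathcal B_n$,
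$$\int_{F_n}\min(h,1)\,dE\le\mu_\omega(F_n\setminus G)+|G|<2/n .$$
The sets $F_n$ increase to $\mathbb R\setminus\Sigma$, so $h=0$ almost everywhere outside $\Sigma$. Hence $\sigma_{ac}(H_\omega)\subset\Sigma$. ∎

**Proof of Theorem A.** Say $\sigma(H_\gamma)\not\subset\sigma(H_{\tilde\gamma})$. By Lemma 3, $\sigma(H_\gamma)$ is the closure of its interior. That interior therefore cannot lie in the closed set $\sigma(H_{\tilde\gamma})$, so $U\ne\emptyset$.

Let $\omega$ belong to the dense $G_\delta$ set $\Omega_\gamma\cap\Omega_{\tilde\gamma}$. Interior points of a spectrum belong to the essential spectrum, so Theorem B gives $U\subset\sigma(H_\omega)$. It also shows that $H_\omega$ has no eigenvalues and that
$$\sigma_{ac}(H_\omega)\subset\sigma(H_\gamma)\cap\sigma(H_{\tilde\gamma}).$$
The right side is disjoint from $U$, so the spectrum in $U$ is purely singular continuous. ∎

## 5. Two complements

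Neither of the following is needed for Theorem A.

### All comparison sets at once

**Corollary.** *For all $\omega$ in a dense $G_\delta$ subset of $X$, the operator $H_\omega$ has no eigenvalues, and*
$$\sigma(H_\omega)=\bigcup_{\gamma\in X}\sigma(H_\gamma),\qquad\sigma_{ac}(H_\omega)\subset\bigcap_{\gamma\in X}\sigma(H_\gamma).$$

*Proof.* By the Lindelöf property, the intersection on the right equals the intersection over some countable family of sets $\gamma$.

Next, let $J$ be a rational open interval meeting the union. The open set $\{\omega:\sigma(H_\omega)\cap J\ne\emptyset\}$ is nonempty, so by Lemma 2 it contains a crystallographic $\gamma_J$. By Lemma 3, $J$ meets $\sigma_{ess}(H_{\gamma_J})$.

Add all the $\gamma_J$ to the countable family, and intersect the corresponding sets $\Omega_\gamma$. ∎

### The abstract theorems of [LS]

The same open sets also prove Theorems 2.1 and 2.2 of [LS].

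Let $S$ be a locally compact, $\sigma$-compact metric space, $\lambda$ a Radon measure on $S$, and $C\subset S$ closed. Theorem 2.2 says that, in the vague topology on positive Radon measures, each of the conditions "$\mu$ has no atoms", "$\mu\perp\lambda$" and "$C\subset\operatorname{supp}\mu$" defines a $G_\delta$ set.

To see this, take compact sets $F_n\uparrow S$. The three conditions are respectively equivalent to the following.

* For each $n$, the set $F_n$ is covered by finitely many compact sets of $\mu$-measure less than $1/n$. If $\mu$ has no atoms, small compact neighbourhoods provide such a cover. The converse is clear.
* For each $n$, there is an open $G$ with $\lambda(G)<1/n$ and $\mu(F_n\setminus G)<1/n$. If $\mu\perp\lambda$, use outer regularity of $\lambda$. For the converse, integrate $\min(h,1)$ against $\lambda$ as in §4.
* $\mu(J)>0$ for each $J$ that belongs to a fixed countable base and meets $C$.

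In the vague topology, the mass of a compact set is upper semicontinuous and the mass of an open set is lower semicontinuous. So each item is a countable intersection of open conditions.

Now let $y\mapsto A_y$ be a strong-resolvent continuous map from a complete metric space to the self-adjoint operators in a separable Hilbert space, and let $S\subset\mathbb R$ be open. Define $\mu_y$ as in (2). By (F1), $y\mapsto\mu_y|_S$ is vaguely continuous. Hence "no eigenvalues in $S$", "no absolutely continuous spectrum in $S$" and "$S\subset\sigma(A_y)$" each define a $G_\delta$ set of parameters. If each of these sets is dense, their intersection is a dense $G_\delta$. This is Theorem 2.1 of [LS].
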